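\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Palt}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\ext}{\mathrm{ext}}

\title{Pruned trees and layered $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-graph $F$ and $0\le t\le k-1$, let $\pi_t^{\ext}(F)$ be the supremum of the $t$th coordinate-extension degrees of the palettes that $F$ does not admit. Yang proved that $\pi_t^{\ext}(F)=0$ if and only if $F$ is $t$-layered, and gave an explicit positive lower bound in all other cases. We give a short proof of both statements. As in Yang's proof, the colors are labelled trees. The new step is to prune them: one pruning turns a coloring of $F$ into a $t$-layered labelling, and the layers are ordered by the sizes of the pruned trees. No merging of classes, stabilization argument or dependency digraph is needed. The proof also improves the lower bound, replacing $|\partial F|$ by $\min\{|E(F)|,\lfloor|\partial F|/(k-t)\rfloor\}$.
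\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $F$ consists of a finite vertex set $V(F)$ and a family $E(F)$ of $k$-subsets of $V(F)$, called edges. Tur\'an problems ask how dense a large $k$-graph can be without containing $F$. Erd\H{o}s and S\'os~\cite{ES} proposed a version in which the host has to be dense on every large set of vertices. Lower bounds for the resulting uniform Tur\'an density come from palettes, which go back to R\"odl~\cite{Rodl}. Lamaison~\cite{Lam} showed that palettes determine this density for every $3$-graph.

A basic problem is to decide when such a density vanishes. Reiher, R\"odl and Schacht~\cite{RRS} solved it for the uniform Tur\'an density. Lamaison~\cite{Lam} considered $3$-palettes of positive minimum degree and showed that the $3$-graphs admitting all of them are the min-layered ones. He asked whether the max-layered $3$-graphs play the same role for minimum codegree. Yang~\cite{Yang} and Lin, Ma and Zhou~\cite{LMZ} answered this affirmatively. Yang's theorem covers every uniformity and every number of prescribed coordinates, and our purpose is to give a simpler proof of it.

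\subsection{Palettes, coordinate-extension degree, and \texorpdfstring{$t$}{t}-layered graphs}

We use the terminology of~\cite{Yang}. Fix integers $k\ge3$ and $0\le t\le k-1$, and put $[n]=\{1,\ldots,n\}$, with $[0]$ empty. A \emph{facet} of $F$ is a $(k-1)$-subset of an edge, and $\partial F$ is the set of facets. Suppose that $V(F)$ is linearly ordered and that $\varphi$ is a map defined on $\partial F$. The \emph{$\varphi$-vector} of an edge $e=\{v_1\prec\cdots\prec v_k\}$ is
\[
\bigl(\varphi(e\setminus\{v_1\}),\ldots,\varphi(e\setminus\{v_k\})\bigr).
\]

\begin{definition}[Palettes and their degrees]
A \emph{$k$-palette} $\Palt=(\C,\T)$ consists of a finite non-empty set $\C$ of colors and a set $\T\subseteq\C^k$ of \emph{admissible} tuples. A $k$-graph $F$ \emph{admits} $\Palt$ if, for some vertex order and some $\chi:\partial F\to\C$, the $\chi$-vector of every edge is admissible. The \emph{$t$th coordinate-extension degree} of $\Palt$ is
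\[
\delta_t(\Palt)=\min_{I\in\binom{[k]}t}\ \min_{\boldsymbol c\in\C^I}
\frac{|\{\boldsymbol x\in\T:x_i=c_i\text{ for all }i\in I\}|}{|\C|^{k-t}}.
\]
We write $\pi_t^{\ext}(F)$ for the supremum of $\delta_t(\Palt)$ over the $k$-palettes $\Palt$ that $F$ does not admit, with $\sup\varnothing=0$.
\end{definition}

\begin{definition}[$t$-layered $k$-graph]
A $k$-graph $F$ is \emph{$t$-layered} if it has a vertex order and a map $\varphi:\partial F\to\N$ whose distinct $\varphi$-vectors can be listed as $\boldsymbol a^1,\ldots,\boldsymbol a^n$ and assigned sets $I_1,\ldots,I_n\in\binom{[k]}t$ as follows. Call the entries $a_i^s$ with $i\in I_s$ the \emph{tails} of $\boldsymbol a^s$, and the other $k-t$ entries its \emph{heads}. We require, for every $s$, that
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} the heads of $\boldsymbol a^s$ are pairwise distinct;
\item\label{D2} no head of $\boldsymbol a^s$ equals a tail of $\boldsymbol a^s$ or an entry of some $\boldsymbol a^u$ with $u<s$.
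\end{enumerate}
Edgeless $k$-graphs are $t$-layered, with $n=0$.
\end{definition}

These conditions involve only equalities between values, so $\varphi$ may take values in any set.

\subsection{Main results}

For a positive integer $M$ and a $k$-graph $F$, put
\[
q_{t,M}=1+t+\cdots+t^M,\qquad
b_{k,t}=(k-t)\binom kt,\qquad
m_t(F)=\min\Bigl\{|E(F)|,\Bigl\lfloor\frac{|\partial F|}{k-t}\Bigr\rfloor\Bigr\}.
\]
In particular, $q_{0,M}=1$. We begin with a palette that works for all small $k$-graphs at once.

\begin{theorem}\label{thm:local}
Let $M\ge1$ and $q=q_{t,M}$. There is a $k$-palette $\Palt_M$ with
\[
\delta_t(\Palt_M)\ge(b_{k,t}\,q)^{-(k-t)q}
\]
such that every $k$-graph $G$ that admits $\Palt_M$ and has $m_t(G)\le M$ is $t$-layered.
\end{theorem}

The characterization follows from it.

\begin{theorem}\label{thm:main}
A $k$-graph $F$ satisfies $\pi_t^{\ext}(F)=0$ if and only if it is $t$-layered. If $F$ is not $t$-layered, then for every integer $M\ge m_t(F)$,
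\[
\pi_t^{\ext}(F)\ge(b_{k,t}\,q_{t,M})^{-(k-t)q_{t,M}}>0.
\]
\end{theorem}

The choice $M=|\partial F|$ gives the main theorem of Yang~\cite[Theorem~1.5]{Yang}, including its lower bound. The choice $M=m_t(F)$ gives a better bound whenever $t\ge1$ and $m_t(F)<|\partial F|$. Likewise, Theorem~\ref{thm:local} contains \cite[Theorem~1.4]{Yang}, where $|\partial G|\le M$ is assumed.

\subsection{Organization and proof outline}

Section~\ref{sec:prelim} contains the easy direction of Theorem~\ref{thm:main} and some notation for trees. Both theorems are proved in Section~\ref{sec:palette}, and Section~\ref{sec:remarks} discusses the case $t=k-1$. The proofs use no outside results.

The palette is a small variant of Yang's. Its colors are labelled trees of depth $M$. A head is formed by cutting the last level off each tail and attaching what remains below a root that carries a fresh number. This construction is due to Yang, Fang and Chen~\cite{YFC}, who used it to show that zero codegree Tur\'an density forces a layered structure. (King, Piga, Sales and Sch\"ulke~\cite{KPSS} obtained that result independently for $3$-graphs; we have not compared our argument with theirs.) Ordered branches and tags recording the coordinates were added in~\cite{Yang}.

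The difficulty lies in the level that is cut off: a head does not determine its tails, and it is no larger than they are. Yang~\cite{Yang} deals with this in three steps. He merges classes of facets while shortening the trees, proves that a dependency digraph on blocks of classes is acyclic, and converts the resulting partition into a $t$-layered labelling. In their work on $\ell$-degree Tur\'an densities, Lin and Zhou~\cite{LZ} replace the merging by a pigeonhole choice of a depth at which the partition stabilizes, and keep the digraph. For $(k,t)=(3,2)$, Lin, Ma and Zhou~\cite{LMZ} instead construct an obstruction for each vertex order and each choice of head coordinates, and take the product of all these obstructions.

We arrange that the missing level is never looked at. The edges of $G$ use at most $M$ root numbers. In every color, we keep a node only if the numbers on its path from the root are distinct and are among those used. A path to the last level has $M+1$ nodes, so that level is always discarded. A pruned head is therefore \emph{exactly} a root with the pruned tails attached. It determines its tails and is larger than each of them, and this is all that $t$-layeredness requires. This pruning step, Lemma~\ref{lem:prune}, is the contribution of the present paper.

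\section{Preliminaries}\label{sec:prelim}

The easy direction is the greedy argument of \cite{Lam} and \cite[Lemma~2.4]{Yang}, which we include for completeness.

\begin{lemma}\label{lem:greedy}
A $t$-layered $k$-graph admits every $k$-palette $\Palt$ with $\delta_t(\Palt)>0$.
\end{lemma}

\begin{proof}
We assign colors to the values of $\varphi$, going through $\boldsymbol a^1,\ldots,\boldsymbol a^n$ in order. At step $s$, give arbitrary colors to those tails of $\boldsymbol a^s$ that have none yet. By \ref{D1} and \ref{D2}, the heads of $\boldsymbol a^s$ are distinct and still uncolored. Since $\delta_t(\Palt)>0$, they can be colored so that $\boldsymbol a^s$ becomes an admissible tuple. At the end, give each facet $S$ the color of $\varphi(S)$.
\end{proof}

A \emph{node} is a finite word over the alphabet $[t]$, and its \emph{depth} is its length. The empty word $\varnothing$ is the \emph{root}. The \emph{path} to a node $w$ consists of all prefixes of $w$, including $\varnothing$ and $w$. A \emph{tree} is a map $B$ that assigns labels to a finite, possibly empty, set of nodes closed under taking prefixes. Its \emph{size} $|B|$ is the number of these nodes.

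For a label $a$ and trees $B_1,\ldots,B_t$, let
\[
\langle a;B_1,\ldots,B_t\rangle
\]
be the tree that has label $a$ at the root, has label $B_r(w)$ at $rw$ whenever $r\in[t]$ and $w$ is a node of $B_r$, and has no other nodes. This tree determines $a,B_1,\ldots,B_t$, and its size is $1+|B_1|+\cdots+|B_t|$.

\section{The universal palette}\label{sec:palette}

Fix $M\ge1$. There are $q=q_{t,M}$ nodes of depth at most $M$. A \emph{color} is any tree that assigns to each of these nodes a label $(\gamma,I,h)$ with
\[
\gamma\in[q],\qquad I\in\tbinom{[k]}t,\qquad h\in[k]\setminus I.
\]
We call $\gamma$ the \emph{key} of the node. The number of colors is $(b_{k,t}\,q)^q$.

A tuple of colors $(A_1,\ldots,A_k)$ is admissible in $\Palt_M$ if there are $\gamma\in[q]$ and $I=\{i_1<\cdots<i_t\}\subseteq[k]$ such that, for every $h\in[k]\setminus I$,
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $A_h(\varnothing)=(\gamma,I,h)$;
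\item\label{P2} $A_h(rw)=A_{i_r}(w)$ for all $r\in[t]$ and all nodes $w$ of depth less than $M$;
\item\label{P3} no node of $A_h$ other than the root has key $\gamma$.
\end{enumerate}
We call $(\gamma,I)$ a \emph{witness} for the tuple. For $t=0$ the root is the only node, so \ref{P2} and \ref{P3} are vacuous; this case needs no separate treatment.

\begin{lemma}\label{lem:degree}
We have $\delta_t(\Palt_M)\ge(b_{k,t}\,q)^{-(k-t)q}$.
\end{lemma}

\begin{proof}
Let $I$ and the colors $A_i$, $i\in I$, be given. Condition \ref{P2} prescribes the labels of the $q-1$ non-root nodes of $A_h$, in the same way for all $h\notin I$. Some $\gamma\in[q]$ is the key of none of these nodes, and we use it to label the roots as in \ref{P1}. Thus at least one of the $(b_{k,t}\,q)^{(k-t)q}$ completions is admissible.
\end{proof}

Now let $R\subseteq[q]$. We say that a node $w$ \emph{survives} in a color $A$ if the keys on the path to $w$ are pairwise distinct and all belong to $R$. The \emph{pruned tree} $A^R$ is the restriction of $A$ to its surviving nodes.

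\begin{lemma}[Pruning lemma]\label{lem:prune}
Suppose that $|R|\le M$ and that $(A_1,\ldots,A_k)$ has a witness $(\gamma,I)$ with $\gamma\in R$ and $I=\{i_1<\cdots<i_t\}$. Then
\begin{equation}\label{eq:prune}
A_h^R=\bigl\langle(\gamma,I,h);\,A_{i_1}^R,\ldots,A_{i_t}^R\bigr\rangle
\qquad\text{for every }h\in[k]\setminus I.
\end{equation}
\end{lemma}

\begin{proof}
The root of $A_h$ survives because $\gamma\in R$. Let $r\in[t]$, and let $w$ have depth less than $M$. By \ref{P1} and \ref{P2}, the keys on the path to $rw$ in $A_h$ are $\gamma$ followed by the keys on the path to $w$ in $A_{i_r}$. By \ref{P3}, the latter all differ from $\gamma$. Hence $rw$ survives in $A_h$ if and only if $w$ survives in $A_{i_r}$, and the two nodes have the same label.

The remaining nodes of $A_{i_r}$ have depth $M$. None of them survives, since the path to such a node has $M+1>|R|$ nodes.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:local}]
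The degree bound is Lemma~\ref{lem:degree}. Suppose that $m_t(G)\le M$ and that $G$ admits $\Palt_M$ by means of a vertex order and a coloring $\chi$. Choose a witness $(\gamma_e,I_e)$ for the $\chi$-vector of each edge $e$, and let
\[
R=\{\gamma_e:e\in E(G)\}.
\]
Clearly $|R|\le|E(G)|$. By \ref{P1}, each element of $R$ is the root key of $\chi(S)$ for at least $k-t$ facets $S$, so also $(k-t)|R|\le|\partial G|$. Hence $|R|\le M$.

Define $\varphi(S)=\chi(S)^R$ for $S\in\partial G$. In the $\varphi$-vector of $e$, take $I_e$ as the set of tail coordinates. Identity \eqref{eq:prune} has three consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The heads are pairwise distinct, because their root labels differ.
\item The heads are exactly the entries of largest size, because each head has size one more than the sum of the sizes of the tails. In particular, $I_e$ depends only on the vector.
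\item Any one head determines the whole vector, because it determines $\gamma_e$, $I_e$ and all the tails, and these determine every head.
\end{enumerate}

List the distinct $\varphi$-vectors in non-decreasing order of the size of their heads. Condition \ref{D1} is (a), and by (b) no head equals a tail of the same vector. Suppose that a head $B$ of one vector is an entry of an earlier vector. All entries of the earlier vector have size at most $|B|$, so $B$ is also a head of that vector, by (b). By (c) the two vectors are equal, a contradiction. Thus \ref{D2} holds and $G$ is $t$-layered.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
If $F$ is $t$-layered, then $\pi_t^{\ext}(F)=0$ by Lemma~\ref{lem:greedy}. Otherwise $F$ has an edge, so $m_t(F)\ge1$. For every $M\ge m_t(F)$, Theorem~\ref{thm:local} shows that $F$ does not admit $\Palt_M$. Therefore
\[
\pi_t^{\ext}(F)\ge\delta_t(\Palt_M)\ge(b_{k,t}\,q_{t,M})^{-(k-t)q_{t,M}}>0.\qedhere
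\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

A $k$-graph is \emph{max-layered} if, for some vertex order and some map $\varphi$ from its facets to $\N$, every $\varphi$-vector attains its maximum in exactly one coordinate and different $\varphi$-vectors have different maxima. For $t=k-1$, pruning produces such a map directly. This settles the difficult direction of Lamaison's question with the following bound.

\begin{corollary}
Let $F$ be a $3$-graph that is not max-layered, let $M=\min\{|E(F)|,|\partial F|\}$, and let $q=2^{M+1}-1$. Then $\pi_2^{\ext}(F)\ge(3q)^{-q}$.
\end{corollary}

\begin{proof}
Take $k=3$ and $t=2$, so that $b_{k,t}=3$, $q_{t,M}=q$ and $m_t(F)=M\ge1$. Suppose that $F$ admits $\Palt_M$. Replace the pruned trees in the proof of Theorem~\ref{thm:local} by distinct positive integers, giving larger integers to larger trees. By (b) and (c), the single head of each vector is its unique maximum and determines the vector. Then $F$ is max-layered, a contradiction. Lemma~\ref{lem:degree} now gives the bound.
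\end{proof}

This improves the bound $3^{-|V(F)|!\,3^{2|E(F)|}}$ of \cite[Lemma~3.2]{LMZ}. It also improves the bound of \cite{Yang}, which has $M=|\partial F|$, whenever $F$ has fewer edges than facets.

The theorem has relatives outside hypergraph theory. A palette with $\delta_t>0$ gives a finite algebra with one $t$-ary operation for each pair $(I,h)$, and \eqref{eq:prune} turns a solution of a small system of equations in our algebra into a solution in a term algebra. In this language, a close result is Hobby's theorem~\cite{Hobby} that two terms which cannot be unified are separated in some finite algebra. Truncated terms with fresh indices also appear in work on finite controllability, in the constructions of Rosati~\cite{Rosati} and of B\'ar\'any, Gottlob and Otto~\cite{BGO}.

\end{document}
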